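\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\un}{\underline}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\wh}{\widehat}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\sC}{\mathscr C}
\newcommand{\sG}{\mathscr G}
\newcommand{\aaa}{\mathsf a}
\newcommand{\bbb}{\mathsf b}
\newcommand{\uuu}{\mathsf u}
\newcommand{\www}{\mathsf w}
\newcommand{\defn}[1]{\medskip\noindent{\sc #1:}}

\begin{document}

\title{One-to-one coding of entire homoclinic classes of flows}
\author{Claude}
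\date{Autonomous unpublished manuscript}

\begin{abstract}
We code each homoclinic class of measures of a $C^{1+\beta}$ vector field by one
irreducible, locally compact topological Markov flow, injectively on its regular set.
The dimension is arbitrary, zeros are allowed, and no lower bound is placed on the size
of the Lyapunov exponents. The variations of the coding decay at any prescribed
subexponential rate, which is optimal. For diffeomorphisms, this answers a question of
Buzzi. As an application, one Markov flow represents all regular ergodic measures and
all regular closed geodesics of a rank 1 manifold, each exactly once.
\end{abstract}

\maketitle

\section{Introduction}

A uniformly hyperbolic system splits into transitive pieces, and each piece is a factor
of an irreducible Markov shift or flow \cite{Bowen}. Without uniform hyperbolicity, the
natural pieces are homoclinic classes. Those of periodic orbits go back to Newhouse
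\cite{Newhouse}, and their measurable versions to Rodriguez Hertz et al \cite{HHTU} and
to Buzzi, Crovisier and Sarig \cite{BCS}. The latter authors showed that the codings of
Sarig \cite{Sarig} and Ben Ovadia \cite{BO} can be made irreducible on a class.

For flows with positive speed, Buzzi, Crovisier and Lima obtained an irreducible coding
in dimension three \cite{BCL}. In any dimension, Lima and Poletti coded two
homoclinically related $\chi$--hyperbolic measures \cite{LP}, and Lima, Mongez and
Nascimento then coded all $\chi$--hyperbolic measures of a class \cite{LMN}. Vector
fields with zeros were treated by Li and Liu \cite{LL} and by Buzzi, Crovisier, Lima,
Luo and Yang \cite{BCLLY}.

All these codings require a threshold $\chi>0$ on the Lyapunov exponents, so they may
miss part of the class, and they are only finite-to-one. We remove both restrictions.
Let $N$ be a closed $C^\infty$ Riemannian manifold.

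\begin{maintheorem}
Let $\vf$ be the flow of a $C^{1+\beta}$ vector field $X$ on $N$, possibly with zeros.
Let $\sC$ be a homoclinic class of measures, let $\chi\geq0$, and assume that the set
$\sC_\chi$ of $\chi$--hyperbolic measures in $\sC$ is nonempty. Let $a_n=o(n)$. Then
there are an {\em irreducible, locally compact} topological Markov flow
$(\Sigma_r,\sigma_r)$ and a continuous map $\pi_r:\Sigma_r\to N$ such that:
\begin{enumerate}[{\rm (1)}]
\item $\pi_r\circ\sigma_r^t=\vf^t\circ\pi_r$ for every $t\in\R$.
\item $\pi_r$ is {\em injective} on $\Sigma_r^\#$.
\item $\pi_r$ induces a bijection from the ergodic probabilities of $\sigma_r$ onto
$\sC_\chi$.
\item There are $r_0,C>0$ with $r_0\leq r\leq 6r_0$ and such that, writing
$\pi=\pi_r(\cdot,0)$,
$$
|r(\un v)-r(\un w)|+\frac{{\rm dist}(\pi(\un v),\pi(\un w))}{|X(\pi(\un v))|}
\leq Ce^{-a_n-\chi r_0n}\quad\text{if }v_i=w_i\text{ for all }|i|\leq n.
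$$
\end{enumerate}
\end{maintheorem}

The terminology is recalled in Section \ref{s-prelim}. For $\chi=0$ we have
$\sC_0=\sC$, so the {\em whole} class is coded. For $\chi>0$ the coding is H\"older
continuous, and the theorem improves the irreducible codings of \cite{LP,LMN,LL,BCLLY}
from finite-to-one to one-to-one. In both cases, corresponding measures are isomorphic,
and corresponding closed orbits have the same least period.

The closest earlier work on injectivity is due to Buzzi \cite{Buzzi}. He made the coding
of the $\chi$--hyperbolic measures of a diffeomorphism injective, for $\chi>0$, at the
cost of irreducibility. In \cite[Question 3]{Buzzi} he asked whether all hyperbolic
measures of a surface diffeomorphism admit a continuous finite-to-one coding, or even an
injective one. Boyle and Buzzi had merged the codings for different $\chi$ by a Borel
construction \cite{BB}, and Ben Ovadia later dispensed with $\chi$ for orbits satisfying
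summability and temperability conditions \cite{BO-summable}. We answer the question
affirmatively, in every dimension.

\begin{theorem}\label{t-diffeo}
Let $f$ be a $C^{1+\beta}$ diffeomorphism of a closed manifold $M$, let $\chi\geq0$ and
let $a_n=o(n)$. There are a topological Markov shift $\Sigma$ and an injective map
$\pi:\Sigma\to M$ with $\pi\circ\sigma=f\circ\pi$ that induces a bijection from the
ergodic probabilities of $\sigma$ onto the ergodic $\chi$--hyperbolic probabilities of
$f$. The shift is a disjoint union of irreducible shifts, one for each homoclinic class
containing such a measure. The $n$--th variation of $\pi$ is $O(e^{-a_n})$, and $\pi$ is
H\"older continuous if $\chi>0$.
\end{theorem}

On each homoclinic class, this also gives the irreducible injective H\"older coding
sought in \cite[Question 2]{Buzzi}. Buzzi showed that small exponents obstruct H\"older
codings of surface diffeomorphisms. The same obstruction makes the rate in the Main
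Theorem optimal.

\begin{theorem}\label{t-sharp}
Some $C^\infty$ flow on a closed $3$--manifold has a homoclinic class for which no
irreducible topological Markov flow with bounded roof satisfies {\rm (1)--(3)} with
$\chi=0$ and with $\pi$ H\"older continuous.
\end{theorem}

Finally, we return to the setting of \cite{LP}. Given a closed rank 1 manifold $M$ of
nonpositive curvature, let ${\rm Reg}\subset T^1M$ be the set of rank 1 vectors.

\begin{theorem}\label{t-rank1}
The geodesic flow of $M$ has an irreducible, locally compact coding $\pi_r$, injective
on $\Sigma_r^\#$, that induces a bijection onto the ergodic probabilities carried by
${\rm Reg}$ and a period preserving bijection onto the closed orbits in ${\rm Reg}$. For
every H\"older function $u$ on $T^1M$, the potential
$\un v\mapsto\int_0^{r(\un v)}u(\pi_r(\un v,t))dt$ has summable variations.
\end{theorem}

The proof uses none of the earlier coding theorems. In Section \ref{s-model} we lift all
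hyperbolic measures to one expansive flow with shadowing on a locally compact space. In
Section \ref{s-proof} we split the recurrent orbits of that flow into disjoint full
shifts, which we then join without coding any orbit twice. Several ingredients are
borrowed. Coding by pseudo-orbits is due to Bowen and Sarig. The forms $S,U$ below are
Pesin's Lyapunov norms, used with $\chi=0$ and a variable rate in \cite{BO-summable}.
The variables $h^\pm$ are a linear analogue of Sarig's chart sizes $p^s,p^u$. Our safe
words play the part of the magic words of \cite{Buzzi}, whose appendix also recovers
local compactness while keeping injectivity on the regular set.

\section{Preliminaries}\label{s-prelim}

\subsection{Symbolic dynamics}

Let $\sG$ be a directed graph with countably many vertices.

\defn{Topological Markov shift} The set $\Sigma$ of bi-infinite paths
$\un v=(v_n)_{n\in\Z}$ in $\sG$, with the left shift $\sigma$ and the distance
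$e^{-\min\{|n|:v_n\neq w_n\}}$. It is {\em irreducible} if $\sG$ is strongly connected,
and {\em locally compact} if every vertex has finite degree. A path lies in the
{\em regular set} $\Sigma^\#$ if it repeats some vertex infinitely often in the future
and some vertex infinitely often in the past. The $n$--th {\em variation} of a map on
$\Sigma$ is its largest oscillation over paths that agree for $|i|\leq n$.

\defn{Topological Markov flow} The suspension $(\Sigma_r,\sigma_r)$ of $\Sigma$ under a
continuous roof $r>0$. Its regular set $\Sigma_r^\#$ consists of the points above
$\Sigma^\#$, and it carries every invariant probability. When $r$ and
$\pi_r(\cdot,0)$ are H\"older, so is $\pi_r$ in the Bowen--Walters metric
\cite[\S5]{LS}.

\subsection{Homoclinic classes}

A {\em measure} is an invariant ergodic Borel probability, and measures on $N$ are
assumed not to sit on a zero of $X$.

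\defn{$\chi$--hyperbolic measure} One whose Lyapunov exponents lie outside
$[-\chi,\chi]$, apart from a single zero exponent along $X$. {\em Hyperbolic} means
$0$--hyperbolic.

\medskip
Let $W^{ss}(x)$ be the set of $y$ such that ${\rm dist}(\vf^tx,\vf^ty)\to0$
exponentially as $t\to+\infty$, and let $W^s(x)=\bigcup_t\vf^tW^{ss}(x)$. Reversing time
defines $W^{uu}$ and $W^u$. By Pesin's stable manifold theorem \cite{Ruelle}, for almost
every $x$ the set $W^{ss}(x)$ is an immersed submanifold. Its dimension is the number of
negative exponents, and its tangent vectors are exponentially contracted.

\defn{Homoclinic class} Two hyperbolic measures $\mu,\mu'$ are {\em homoclinically
related} if, for $\mu$--a.e.\ $x$ and $\mu'$--a.e.\ $x'$, the manifold $W^s(x)$ has a
transverse intersection with $W^u(x')$, and $W^u(x)$ has one with $W^s(x')$. This is an
equivalence relation; see \cite[Prop.~10.1]{BCL}, and \cite{LMN,LL,BCLLY} for higher
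dimension and for zeros. Its classes are the homoclinic classes.

\section{A locally compact model}\label{s-model}

\subsection{Normalizations}

Embed $N$ in some $\R^D$. On a tubular neighborhood, extend $X$ as its horizontal lift
for the normal connection minus $\chi+1$ times the radial field, and then cut it off.
This only adds Lyapunov exponents equal to $-(\chi+1)$, and an orbit that stays near $N$
for all times lies in $N$. Multiplying $X$ and $\chi$ by a small constant, we assume
that $|X|\leq1$ and that $\chi$ and ${\rm Lip}(X)$ are at most $10^{-3}$. Orbits are
then almost straight:
\begin{equation}\label{e-straight}
|X(\vf^ty)-X(y)|\leq\tfrac15|X(y)|\quad\text{for }|t|\leq100.
\end{equation}
For $X(x)\neq0$, let $\Pi_x$ be the orthogonal projection onto $X(x)^\perp$, and let
$\Phi^t=\Pi_{\vf^tx}\,d\vf^t_x\,\Pi_x$ be the linear Poincar\'e flow. Its exponents on
$X^\perp$ are those of $d\vf$ with one zero removed.

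We may assume that $a_n\geq1$ and $\beta\leq1$. Fix a concave function $\omega$ on
$[0,\infty)$ with
\begin{equation}\label{e-omega}
\omega(0)=0,\qquad e^{-k}\leq\omega'(k)\leq1,\qquad\omega(k)\to\infty,\qquad
\omega(n)=o(n/a_n).
\end{equation}
For example, take $\omega(k)=\sum_j(1-e^{-\lambda_jk})$, where $\sum_j\lambda_j=1$ and
$\lambda_j>0$ tends to zero fast enough.

Finitely many elementary estimates below involve a power of a variable $h$. We let
$K\geq1$ be an absolute constant exceeding all these powers, and we put
$$
B=2(K+1)/\beta,\qquad c=B^{-5}/100.
$$
The letter $C$ stands for constants that do not depend on the points considered.

\subsection{The space \texorpdfstring{$Y$}{Y}}

Consider tuples $p=(x,P,S,U,k,h^-,h^+)$ where:
\begin{enumerate}[$\circ$]
\item $x\in N$ and $X(x)\neq0$;
\item $P$ is a projection of $\R^D$ with $P=\Pi_xP\Pi_x$, and we write $P^u=\Pi_x-P$;
\item $S,U$ are nonnegative quadratic forms with $S=S\circ P$ and $U=U\circ P^u$;
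\item $k,h^-,h^+$ are nonnegative numbers.
\end{enumerate}
Let $E^s,E^u$ be the images of $P,P^u$, and put
$$
Q=1+|X(x)|^{-1}+{\rm tr}\,S+{\rm tr}\,U,\qquad g=Qe^k,\qquad h=h^-+h^+.
$$
A tuple evolves by $x_t=\vf^tx$, $P_t=\Phi^tP\Phi^{-t}$ and the triangular system
\begin{align}
\tfrac{d}{dt}S_t(\Phi^t\zeta)&=-2\chi S_t(\Phi^t\zeta)-|\Phi^tP\zeta|^2,&
\tfrac{d}{dt}U_t(\Phi^t\zeta)&=2\chi U_t(\Phi^t\zeta)+|\Phi^tP^u\zeta|^2,\label{e-SU}\\
\dot k&=1-\omega(k)/Q,\label{e-k}\\
\dot h^-&=g-ch^-/g,&\dot h^+&=ch^+/g-g.\label{e-h}
\end{align}

\defn{The model} $Y$ is the set of tuples whose solution exists and satisfies the above
sign conditions for all $t\in\R$. The resulting flow on $Y$ is called $\psi$. The map
$p\mapsto x(p)$ semiconjugates $\psi$ to $\vf$. We let $Y^\#$ be the set of $p$ such
that $h(\psi^tp)$ has finite $\liminf$ both as $t\to+\infty$ and as $t\to-\infty$.

\medskip
Along the orbit of $p\in Y$, write $I(t)=\int_0^tQ^{-1}$ and $J(t)=\int_0^tg^{-1}$. Note
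that $|J|\leq|I|$.

\begin{lemma}\label{l-basic}
The following holds on $Y$.
\begin{enumerate}[{\rm (1)}]
\item $h\geq1/c$, $\ \|P\|^2\leq CQ\leq Cg\leq C^2h$, and
$|\log h(\psi^tp)-\log h(p)|\leq c|J(t)|$. Moreover, $|J(t)|\to\infty$ as
$|t|\to\infty$, and the sublevel sets of $h$ are compact.
\item For $t\geq0$, $S_t(\Phi^t\zeta)\leq e^{-2\chi t-I(t)}S(\zeta)$ and
$U_t(\Phi^t\zeta)\geq e^{2\chi t+I(t)}U(\zeta)$.
\item Suppose that $x(p)=x(\tilde p)$. Then $p=\tilde p$ if both lie in $Y^\#$, and also
if the differences of their coordinates $k,h^\pm$ are bounded at integer times.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integrating \eqref{e-SU} over a unit interval and using $S_t,U_t\geq0$ gives
$|P\zeta|^2\leq CS(\zeta)$ and $|P^u\zeta|^2\leq CU(\zeta)$. So $\|P\|^2\leq CQ$, and
\eqref{e-SU} shows that $Q$ changes by a bounded factor in unit time. As $\dot k\leq1$,
we get $g_t\geq g_0/C$ for $t\in[-1,0]$. By \eqref{e-h},
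$h^-\geq\int_{-\infty}^0g_te^{ct}dt$, which is at least $1/c$ and at least $g_0/C$.
Adding the two equations \eqref{e-h} gives $|\dot h|\leq ch/g$. If $J$ were bounded on a
half-line, then so would be $h$ and $g$, which is absurd. Finally, a bound on $h(p)$
bounds $|X|^{-1}$ and all coordinates on each compact time interval, so sublevel sets
are compact.

(2) Use $|P\zeta|^2\geq S(\zeta)/Q$ and $|P^u\zeta|^2\geq U(\zeta)/Q$ in \eqref{e-SU}.

(3) Let $t\to+\infty$. By (1) and (2), $\Phi^t\zeta\to0$ for $\zeta\in E^s$, whereas
$|\Phi^t\zeta|^2\geq U_t(\Phi^t\zeta)/Ch(\psi^tp)\to\infty$ for
$\zeta\in X^\perp\setminus E^s$. So $x$ determines $E^s$, and likewise $E^u$. By (2) and
\eqref{e-SU},
\begin{equation}\label{e-forms}
S(\zeta)=\int_0^\infty e^{2\chi t}|\Phi^tP\zeta|^2dt,\qquad
U(\zeta)=\int_0^\infty e^{2\chi t}|\Phi^{-t}P^u\zeta|^2dt,
\end{equation}
so $x$ determines $Q$. Suppose that $k>\tilde k$, which then holds at all times. By
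\eqref{e-omega}, $\frac{d}{dt}(k-\tilde k)\leq-(k-\tilde k)/g$, so $k-\tilde k\to\infty$
as $t\to-\infty$. This contradicts either hypothesis, because $e^k\leq Ch$. Hence
$g=\tilde g$. Now $h^\pm-\tilde h^\pm$ is a constant multiple of $e^{\pm cJ(t)}$, and
either hypothesis forces the constant to vanish.
\end{proof}

\begin{lemma}\label{l-measures}
The map $x$ induces a bijection from the measures of $\psi$ onto the $\chi$--hyperbolic
measures of $\vf$.
\end{lemma}

\begin{proof}
A measure $\nu$ on $Y$ is carried by $Y^\#$, where $x$ is injective. By Lemma
\ref{l-basic}(2), the exponents of $\Phi$ have modulus at least
$\chi+\frac12\int Q^{-1}d\nu>\chi$.

Conversely, let $\mu$ be $\chi$--hyperbolic. At $\mu$--a.e.\ $x$, define $P$ by the
Oseledets splitting and $S,U$ by \eqref{e-forms}. As before, $\log Q$ has bounded
increments in unit time. Solve \eqref{e-k} starting from $0$ at time $-T$, and let
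$k(x)$ be the increasing limit of the value at time $0$ as $T\to\infty$. Choose $k_0$
with $\omega(k_0)\int Q^{-1}d\mu>1$. By Birkhoff's theorem,
$$
k(x)\leq k_0+\sup_{T\geq0}\int_{-T}^0\big(1-\omega(k_0)/Q\big)dt<\infty\quad\text{a.e.}
$$
This function solves \eqref{e-k} along orbits, so its increments in unit time are at
most $1$. A measurable function whose increments are bounded above is $o(|t|)$ along
almost every orbit, by Birkhoff's theorem and recurrence. Thus $g$ grows
subexponentially, while $J(t)/t\to\int g^{-1}d\mu>0$. Therefore the integrals
\begin{equation}\label{e-hint}
h^-=\int_{-\infty}^0g_te^{cJ(t)}dt,\qquad h^+=\int_0^\infty g_te^{-cJ(t)}dt
\end{equation}
converge. They solve \eqref{e-h}, and we have lifted $\mu$ to $Y$.
\end{proof}

\subsection{Expansivity and shadowing}

Write $p=(x,\xi)$, and let $d$ be the distance of the Riemannian metric
$h^{2B}|dx|^2+|d\xi|^2$ on the half-space $\{h>0\}$. At distances below $1$, $d$ is
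comparable to $h^B|x-x'|+|\xi-\xi'|$. Since $|\dot\xi|\leq Ch^K$, the speed of $\psi$ is
comparable to $h^B|X|\geq1/C$, and it changes by a bounded factor in unit time. Let
$T_p=\{q\in Y:x(q)-x(p)\perp X(x(p))\}$.

\defn{$\ve$--close curves} A {\em curve} is a concatenation of orbit segments of $\psi$,
with jumps allowed. Curves $\gamma,\gamma'$ are {\em $\ve$--close} if there is an
increasing, $e^\ve$--bi-Lipschitz bijection $\theta$ between their domains with
$d(\gamma(t),\gamma'(\theta(t)))\leq\ve$ for all $t$. We say that $t$ and $\theta(t)$
are {\em matched}.

\medskip
This relation satisfies the triangle inequality, and it passes to limits by the
Arzel\`a--Ascoli theorem. By \eqref{e-straight} and the estimate on the speed, the
following holds for small $\ve$.
\begin{enumerate}[(F1)]
\item If $d(p,q)\leq\ve$, then $\psi^tq\in T_p$ for exactly one $t\in[-100,100]$. It
satisfies $|t|\leq C\ve$ and $d(\psi^tq,p)\leq C\ve$.
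\item Let $\gamma$ be $\ve$--close to an orbit $\gamma'$. If
$d(\gamma(t),\gamma'(t'))\leq\ve$ and $|t'-\theta(t)|\leq10$, then
$|t'-\theta(t)|\leq C\ve$. We can then match $t$ with $t'$ by changing $\theta$ near $t$
and replacing $\ve$ with $C\ve$.
\end{enumerate}

On $X(x(p))^\perp$ we use the norm $\|\zeta\|=\max\{S(\zeta),U(\zeta)\}^{1/2}$, which
satisfies $|\zeta|/C\leq\|\zeta\|\leq Ch^{1/2}|\zeta|$. Let $\tau\in[1,2]$ and
$d(\psi^\tau p,p')\leq\delta$. Let $F$ be the Poincar\'e map of $\vf$ from
$x(p)+X^\perp$ to $x(p')+X^\perp$, centered at these two points and restricted to
$\|\zeta\|\leq\rho$. We assume that $\delta$ and $\rho$ are small multiples of
$h^{1-B}$. Then the flight time differs from $\tau$ by at most $Ch(\delta+\rho)$.
Let $L=L^s\oplus L^u$ be the block diagonal part of $\Phi^\tau$ for the splittings at
$p$ and $p'$. By Lemma \ref{l-basic}(2) and the H\"older continuity of $d\vf^t$,
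\begin{equation}\label{e-poincare}
\begin{gathered}
\|L^s\|,\ \|(L^u)^{-1}\|\leq e^{-\chi\tau-I(\tau)/2}+Ch^K\delta,\\
\|F(0)\|\leq Ch^K\delta,\qquad\|dF-L\|\leq Ch^K(\delta+\rho)^\beta .
\end{gathered}
\end{equation}

\begin{proposition}[Expansivity]\label{p-exp}
There is $\ve_0>0$ with the following property. Let $q\in T_p$ and $0\leq m,n\leq\infty$
be integers. Assume that $\psi^{[-m,n]}p$ is $\ve_0$--close to a segment of the orbit of
$q$, with $p$ matched to $q$.
\begin{enumerate}[{\rm (1)}]
\item We have
$$
\frac{|x(q)-x(p)|}{|X(x(p))|}\leq C\max_{t\in\{-m,n\}}\frac{e^{-\chi|t|-|I(t)|/4}}{h(p)}
\leq C\max_{t\in\{m,n\}}\exp\Big(-\chi t-\frac{t}{4+4\omega(t)}\Big).
$$
\item If $m=n=\infty$, then $q=p$. For $p$ in a compact set, $d(p,q)\to0$ uniformly as
$m,n\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x(\psi^jp)+\zeta_j$ be the projection to $N$ of the crossing of $T_{\psi^jp}$
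given by (F1). Put $h_j=h(\psi^jp)$ and $I_j=I(j+1)-I(j)\geq1/Ch_j$. Then
$\|\zeta_j\|\leq C\ve_0h_j^{1/2-B}$ and $\zeta_{j+1}=F_j(\zeta_j)$, where $F_j$
satisfies \eqref{e-poincare} with $\delta=0$. For small $\ve_0$ we have
$\|dF_j-L_j\|\leq I_j/100$. Hence the cone $\|\zeta^u\|\geq\|\zeta^s\|$ is preserved,
and its vectors are expanded by $e^{\chi+I_j/3}$. If $\zeta_0$ is in this cone, then
$$
\|\zeta_0\|\leq e^{-\chi n-I(n)/3}\|\zeta_n\|\leq Ce^{-\chi n-I(n)/3}h_n^{-2}
\leq Ce^{-\chi n-I(n)/4}h_0^{-2}.
$$
Otherwise no $\zeta_j$ with $j\leq0$ is in the cone. These vectors are contracted by
$e^{-\chi-I_j/3}$ at each step, and we obtain the same bound with $-m$ in place of $n$.
As $|X|^{-1}\leq Ch_0$, the first inequality follows.

For the second one, let $\bar k$ be the maximum of $k$ between times $0$ and $t$, and
let $z=\max\{\bar k,|I(t)|\}$. Integrating \eqref{e-k} gives
$|t|\leq\bar k+|I(t)|\omega(\bar k)\leq z(1+\omega(z))$, so
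$z\geq|t|/(1+\omega(|t|))$. By Lemma \ref{l-basic}(1),
$e^{\bar k}\leq Ch(p)e^{c|I(t)|}$. Therefore $h(p)e^{|I(t)|/4}\geq e^{z/4}/C$.

(2) By (1), $x(q)=x(p)$. The crossings then occur at integer times, so Lemma
\ref{l-basic}(3) applies. The uniform statement follows by compactness.
\end{proof}

\begin{proposition}[Shadowing]\label{p-shadow}
For each small $\eta>0$ there is $\delta_0\in(0,\eta)$ such that the function
$\delta=\delta_0h^{-B^5}$ has the following property. Let $(p_n,\tau_n)_{n\in\Z}$ be a
{\em chain}, i.e.\ $\tau_n\in[1,2]$ and $d(\psi^{\tau_n}p_n,p_{n+1})<\delta(p_n)$. Then
the concatenation of the segments $\psi^{[0,\tau_n]}p_n$ is $\eta$--close to a unique
orbit, called its {\em shadow}. The point $q_n$ matched with $p_n$ can be taken in
$T_{p_n}$, with $d(\psi^sq_n,\psi^sp_n)\leq\eta$ for $|s|\leq5$.
\end{proposition}

\begin{proof}
Uniqueness follows from Proposition \ref{p-exp}. Let $h_n=h(p_n)$, and let
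$J_n=J(\tau_n)$ along the orbit of $p_n$. Then $1/Ch_n\leq J_n\leq2$, and
$|\log(h_{n+1}/h_n)|\leq2cJ_n$ if $\delta_0$ is small. Define radii
$$
\rho^j_n=\delta_jh_n^{-B^{5-j}}\quad(0\leq j\leq4),\qquad\rho_n^5=\delta_5 .
$$
By the choice of $B$, we can choose $\delta_5\ll\eta$, and then
$\delta_4,\ldots,\delta_0$ in turn, so that
\begin{equation}\label{e-negl}
Ch_n^K(\rho_n^{j-1})^\beta\leq cJ_n\rho_n^j/100\qquad(1\leq j\leq5)
\end{equation}
for all the constants $C$ below. In Step $j$, an error is {\em negligible} if it is
bounded by the left side of \eqref{e-negl}. By the choice of $c$, we have
$|\log(\rho^j_{n+1}/\rho_n^j)|\leq J_n/50$ for $j\geq1$, hence
\begin{equation}\label{e-balls}
(e^{-J_n/2}+J_n/10)\rho\leq\rho'\quad\text{whenever }
\{\rho,\rho'\}=\{\rho_n^j,\rho_{n+1}^j\}.
\end{equation}
In Steps 2--5 we use that a sequence of continuous maps between nonempty compact sets,
indexed by $\Z$, has a full orbit.

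\medskip\noindent{\sc Step 1:} {\em the point $x$.}
Write $F_n=L_n+G_n$ for the Poincar\'e map from $p_n$ to $p_{n+1}$. On the product of
the balls $\|\zeta_n\|\leq\rho_n^1$, define a map $\zeta\mapsto\tilde\zeta$ by
$$
\tilde\zeta^s_{n+1}=L^s_n\zeta^s_n+G_n^s(\zeta_n),\qquad
\tilde\zeta^u_n=(L_n^u)^{-1}\big(\zeta^u_{n+1}-G_n^u(\zeta_n)\big).
$$
By \eqref{e-poincare}--\eqref{e-balls}, it sends this compact convex set to itself. The
Schauder--Tychonoff theorem gives a fixed point, i.e.\ a sequence with
$\zeta_{n+1}=F_n(\zeta_n)$. The points $y_n=x(p_n)+\zeta_n$ lie on one orbit of $\vf$.
This orbit stays near $N$, so it lies in $N$.

\medskip\noindent{\sc Step 2:} {\em the projection $P$.}
Identify $X(x(p_n))^\perp$ with $X(y_n)^\perp$ by $\Pi_{y_n}$. Along the new orbit,
$\Phi$ becomes $dF_n(\zeta_n)$, which is $L_n$ up to a negligible error. By
\eqref{e-balls}, the cones $\|\zeta^s\|\leq\rho_n^2\|\zeta^u\|$ are forward invariant
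and the cones $\|\zeta^u\|\leq\rho_n^2\|\zeta^s\|$ are backward invariant. So they
contain invariant families of subspaces of dimensions $\dim E^u$ and $\dim E^s$. These
define invariant projections $\tilde P_n$ with
$\|\tilde P_n-P(p_n)\|\leq Ch_n^K\rho_n^2$.

\medskip\noindent{\sc Step 3:} {\em the forms $S,U$.}
Let $S_n=S(p_n)$. Consider the forms $\tilde S=\tilde S\circ\tilde P_n$ with
$|\tilde S-S_n|\leq\rho_n^3S_n$ on the image of $\tilde P_n$. If $\tau$ is the flight
time from $y_n$ to $y_{n+1}$, then on this image \eqref{e-SU} reads
$$
\tilde S_n(\zeta)=e^{2\chi\tau}\tilde S_{n+1}(\Phi^\tau\zeta)
+\int_0^\tau e^{2\chi t}|\Phi^t\zeta|^2dt .
$$
The forms $S_n$ satisfy this equation, and also
$e^{2\chi\tau}S_{n+1}(\Phi^\tau\zeta)\leq e^{-J_n}S_n(\zeta)$, up to negligible relative
errors. By \eqref{e-balls}, the equation maps the set of forms at $n+1$ into the set at
$n$. This gives a solution $\tilde S$, nonnegative at all times. We obtain $\tilde U$ in
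the same way, solving forward.

\medskip\noindent{\sc Step 4:} {\em the variable $k$.}
Solve \eqref{e-k} from $y_n$ to $y_{n+1}$ with the new function $\tilde Q$. On
$\{k\geq0:|k-k(p_n)|\leq\rho_n^4\}$, the resulting map has derivative
$\exp(-\int\omega'(k)/\tilde Q)\leq e^{-J_n/2}$, by \eqref{e-omega}. It sends $k(p_n)$
to $k(p_{n+1})$ up to a negligible error. So \eqref{e-balls} applies again.

\medskip\noindent{\sc Step 5:} {\em the variables $h^\pm$.}
With the new function $\tilde g$, solve \eqref{e-h} forward for $h^-$ and backward for
$h^+$. We get affine maps that preserve $[0,\infty)$, have slope at most $e^{-cJ_n/2}$,
and respect the values at the points $p_n$ up to negligible errors. By \eqref{e-negl},
they preserve the intervals of radius $\delta_5$ around these values.

\medskip
We have built an orbit in $Y$, through points $q_n$ above $y_n$. Apply Gr\"onwall's
inequality to the equations one after the other, using \eqref{e-negl}. It gives
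$d(\psi^sq_n,\psi^sp_n)\leq C\delta_5$ for $|s|\leq5$. The flight times differ from
$\tau_n$ by at most $Ch_n\rho_n^1$, so a piecewise affine $\theta$ yields
$\eta$--closeness.
\end{proof}

By uniqueness, the shadow of a periodic chain is a periodic orbit.

\subsection{Homoclinic classes in the model}

We say that two measures, or periodic orbits, of $\psi$ are {\em related} if their
projections are homoclinically related.

\begin{lemma}\label{l-homoclinic}
\begin{enumerate}[{\rm (1)}]
\item There is a continuous $\delta_*:Y\to(0,\infty)$ such that measures $\nu,\nu'$ are
related whenever $d(p,p')<\delta_*(p)$ for some $p\in{\rm supp}\,\nu$ and
$p'\in{\rm supp}\,\nu'$.
\item If $o,o'\in Y$ lie on related periodic orbits, then there are periodic orbits
passing arbitrarily near both $o$ and $o'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix a small $\eta$ and put $\delta_*=\delta/4$. Typical orbits of $\nu,\nu'$ contain
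points $q,q'$ arbitrarily near $p,p'$. Then the past of $q'$ followed by the future of
$q$ is a chain. Let $z$ be a point of its shadow. Apply Proposition \ref{p-exp}(1) at
$\psi^nq$, to the window $[-n,\infty)$. Since $I(n)$ grows linearly along the orbit of
$q$, both the transverse distance and the error in the flight times decay exponentially.
So $x(z)\in W^s(x(q))$, and similarly $x(z)\in W^u(x(q'))$.

By the proof of Lemma \ref{l-basic}(3), $\Pi_{x(z)}$ maps the tangent spaces of these
two manifolds into $E^s(z)$ and $E^u(z)$ respectively. Hence they meet only along $X$.
As $\dim E^u$ is the same at $q$ and $q'$, their dimensions add up to $\dim N+1$, and
the intersection is transverse. The opposite intersection is found in the same way.

(2) The two projected orbits and two transverse heteroclinic orbits between them form a
compact hyperbolic set $\Lambda$. Its only measures are on the two periodic orbits, so
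its rates of contraction and expansion exceed $\chi$. The construction in Lemma
\ref{l-measures} then lifts every point of $\Lambda$, with $h$ below a constant. The
orbits above $\Lambda$ that obey this bound form a compact set, which projects
homeomorphically onto $\Lambda$ by Lemma \ref{l-basic}(3). So the heteroclinic cycle
lifts to $Y$. Close it up into a periodic chain, and apply Proposition \ref{p-shadow}
with $\eta$ arbitrarily small.
\end{proof}

\section{Proof of Main Theorem}\label{s-proof}

Fix a small $\eta>0$, and let $\delta$ be given by Proposition \ref{p-shadow}. Constants
in $O(\cdot)$ do not depend on $\eta$. We call two curves {\em close} if they are
$\sqrt\eta$--close. Only boundedly many estimates will be chained together. So, for
$\eta$ small, $O(\eta)$--close curves are close, and Proposition \ref{p-exp} applies to
$O(\sqrt\eta)$--close orbits. We use (F1) and (F2) freely to match crossing times.

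\subsection{Events and cells}

Say that $v\in Y$ {\em approximates} $p$ if $d(\psi^sp,\psi^sv)<\delta(v)/3$ for
$|s|\leq5$. Choose $V\subset Y$ that meets each compact set in a finite set and contains
a point approximating any given $p$. Write $v\to w$ if $d(\psi^1v,w)<\delta(v)$. This
graph is locally finite. Each of its bi-infinite paths is a chain with $\tau_n=1$, and
we call it a {\em lift} of its shadow. Every orbit has a lift: approximate its points at
integer times, and use expansivity.

Let $Z_v\subset T_v$ be the set of points $q_0$ that Proposition \ref{p-shadow} assigns
to paths with $v_0=v$. The sets $Z_v$ are compact and form a locally finite family. By
(F1), return times to $Z_v$ exceed $100$.

\defn{Event} An {\em event} of an orbit $\gamma$ is a pair $(t,v)$ with
$\gamma(t)\in Z_v$. If $\gamma'$ is close to $\gamma$ near time $t$, it {\em shares}
this event if it has an event $(t',v)$ with $|t'-\theta(t)|\leq1$.

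\medskip
Each event is part of a lift, and the successive events of a lift are $1+O(\eta)$ apart.

\begin{lemma}\label{l-share}
Let $\gamma,\gamma'$ be orbits such that $\gamma|_{[s-2,t+2]}$ is close to a segment of
$\gamma'$, where $t-s\geq10$ and $s$ or $t$ may be infinite. Assume that $\gamma'$
shares the events of $\gamma$ within time $2$ of each finite endpoint $s,t$. Then it
shares all events of $\gamma$ in $[s,t]$, and $\gamma|_{[s,t]}$ is $O(\eta)$--close to
the corresponding segment of $\gamma'$.
\end{lemma}

\begin{proof}
Take a lift of $\gamma$ through a given event in $[s,t]$. It has an event in $[s-2,s]$
and one in $[t,t+2]$, and both are shared. Replace its past before the first, and its
future after the second, by those of lifts of $\gamma'$; at an infinite endpoint, change
nothing. The new path is $O(\sqrt\eta)$--close to $\gamma'$, so by expansivity it is a
lift of $\gamma'$. Thus the event is shared, and both segments are $\eta$--close to the
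same piece of chain.
\end{proof}

\defn{Cell} For $p\in Z_v$, let $\cE(p)$ be the set of $w\in V$ such that $Z_w$ meets
both $\psi^{[-2,2]}Z_v$ and $\psi^{[-3,3]}p$. A {\em cell} is a level set $R\subset Z_v$
of $\cE$. An {\em $R$--segment} is an orbit segment of positive length with both ends in
$R$.

\medskip
Each $Z_v$ has finitely many cells. By (F1), the time of the event $w$ is the same up to
$O(\eta)$ for all $p\in Z_v$ with $w\in\cE(p)$. So two points of a cell share their
events in $[-2,2]$. Note that $R$ is relatively open in the compact set
$R^+=\{p\in Z_v:\cE(p)\supset\cE(R)\}$.

By Lemma \ref{l-share}, two close $R$--segments are $O(\eta)$--close and have the same
events. In particular, they visit the same cells at matched times, except possibly
within time $5$ of their ends. Hence closeness is an equivalence relation on
$R$--segments. By compactness, only finitely many classes have length below a given
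bound.

Let $A_R$ be the set of classes of first return segments to $R$. Two $R$--segments are
equivalent if and only if they spell the same word in $A_R$. Let $R^\#$ be the set of
points of $R$ that return to $R$ infinitely often in both directions. Each $p\in R^\#$
has an {\em itinerary} $\iota(p)\in A_R^\Z$.

\begin{lemma}\label{l-concat}
For $\alpha\in A_R^\Z$, the concatenation of representatives of its letters is
$O(\eta)$--close to a unique orbit, which crosses $R^+$ at every junction. The crossing
point $z(\alpha)$ at the junction $0$ depends continuously on $\alpha$, and
$z(\iota(p))=p$.
\end{lemma}

\begin{proof}
Let $\gamma_n$ represent $\alpha_n$, and let $w\in\cE(R)$. Follow a lift of the orbit of
$\gamma_0$ from its event $w$ near the start to an event $w'$ within time $2$ of the
end. Then $w'\in\cE(R)$, so the orbit of $\gamma_1$ has the event $w'$ near the start of
$\gamma_1$. Continue along a lift through that event, and so on; proceed likewise
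backward. This gives a path $O(\eta)$--close to the concatenation. Its shadow has the
event $w$ near the junction $0$. By expansivity, the shadow depends neither on $w$ nor
on the junction we started from, so it crosses $R^+$ at all junctions. The other
assertions follow from Proposition \ref{p-exp}(2).
\end{proof}

\subsection{Towers}

We now sort the recurrent orbits into disjoint full shifts.

\defn{Tower} A subset $H$ of a cell $R$, together with a set $\cL(H)$ of classes of
$R$--segments, called {\em loops}, with the following property. Every point of $H$
returns to $H$ in both directions, and recording the classes of the successive first
return segments to $H$ is a bijection $H\to\cL(H)^\Z$. An orbit {\em belongs} to $H$ if
it meets $H$.

\begin{proposition}\label{p-towers}
There is a countable family of towers such that:
\begin{enumerate}[{\rm (1)}]
\item Every measure of $\psi$ is carried by the orbits of one tower.
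\item If an orbit of $H$ and an orbit of $H'$ are close on a half-line, then $H=H'$. Far
enough along the half-line, they visit $H$ at matched times and describe the same loops.
\item Some tower $H_0$ has a loop $\aaa$ such that the periodic point $o=\aaa^\infty$
projects to an orbit of the class $\sC$. For each $l$, every periodic orbit that passes
near enough to $o$ belongs to $H_0$, and it reads $\aaa^l$ just before and just after
this passage.
\end{enumerate}
\end{proposition}

\begin{proof}
We first choose $o$. Lift a measure of $\sC_\chi$ to $Y$. By recurrence and shadowing,
there are periodic points arbitrarily near a point of its support. By Lemma
\ref{l-homoclinic}(1), we get an open set that contains periodic points, all of them in
the class $\sC$. The finite set $\{w:Z_w\cap\psi^{[-5,5]}p\neq\emptyset\}$ is upper
semicontinuous in $p$. Choose a periodic point of the open set where its cardinality is
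least. It is then constant on the nearby periodic points. Flow the chosen point for time
at most $1$, to a point $o$ of some cell $R_0$. Every periodic orbit passing near enough
to $o$ crosses $R_0$ there. Applying this at successive periods of $o$, we get:
\begin{equation}\label{e-generic}
\parbox{.85\textwidth}{for any central word of $\iota(o)$, every periodic orbit passing
near enough to $o$ has the same central word at this passage.}
\end{equation}

Call a word $W=\alpha_{-n}\cdots\alpha_{n-1}$ in $A_R$, with $n\geq1$, {\em safe} if the
closure of the image under $z$ of its cylinder is contained in $R$. Since $R$ is open in
$R^+$, all long enough central words of an itinerary are safe.

Enumerate the cells, starting with $R_0$. For each cell, well-order the safe words,
first by length and then by any enumeration. For $R_0$, take a safe central word $W_0$
of $\iota(o)$ that is longer than its period, discard the shorter words, and put $W_0$
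first. Let $H(R,W)$ be the set of $p\in R^\#$ such that:
\begin{enumerate}[$\circ$]
\item the orbit of $p$ meets no earlier cell;
\item $\iota(p)$ contains no earlier safe word;
\item $W$ is the central word of $\iota(p)$, and it occurs infinitely often in both
directions.
\end{enumerate}

\medskip\noindent{\sc Claim:} If $H=H(R,W)$ is nonempty, then it is a tower.

\begin{proof}[Proof of the claim]
Take any bi-infinite sequence of first return segments to $H$, and let $\alpha$ be the
concatenation of their words. Each of these segments has $W$ centered at both of its
ends. So every block of $\alpha$ of length $|W|$ occurs at the same place in the
itinerary of one of the chosen orbits. Thus $\alpha$ has $W$ centered exactly at the
junctions of the chosen segments, and it contains no earlier safe word.

As $W$ is safe, the orbit of $z(\alpha)$ is in $R$ at these junctions. Its pieces
between them are $R$--segments close to the chosen ones, so they spell the same words.
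Hence $\iota(z(\alpha))=\alpha$. Each two-letter segment of this orbit is equivalent to
a segment of an orbit of $H$, and so the orbit meets no earlier cell. Therefore
$z(\alpha)\in H$, and the map $H\to\cL(H)^\Z$ is onto. It is injective by expansivity.
\end{proof}

(1) Given a measure, let $R$ be the first cell met by a set of orbits of positive
measure, and let $W$ be the first safe word read by such a set. All sets involved are
Borel. By ergodicity and recurrence, almost every orbit belongs to $H(R,W)$.

(2) Let $\gamma,\gamma'$ belong to $H=H(R,W)$ and $H'=H(R',W')$, and suppose that they
are close in the future. The closure $\overline H$ is a compact subset of $R$. So, if
$p'$ is near enough to $\overline H$, then every event of $p'$ in $[-2,2]$ has its
vertex in $\cE(R)$. By Proposition \ref{p-exp}(2), $\gamma'$ is that near $\overline H$
at all late visits of $\gamma$ to $H$. Around such a visit, $\gamma$ shares the events
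of $\gamma'$. By Lemma \ref{l-share}, it shares all later ones.

By symmetry, the two orbits eventually have the same events, and so they visit the same
cells. Each orbit visits its own cell infinitely often and never an earlier one, hence
$R=R'$. Their itineraries then have the same tail, and the same reasoning gives $W=W'$.
The remaining assertion follows, and the past is treated in the same way.

(3) Take $H_0=H(R_0,W_0)$. Since $W_0$ occurs once per period in $\iota(o)$, the orbit
of $o$ is a single loop $\aaa$. No cell or word precedes $R_0$ and $W_0$, so the rest
follows from \eqref{e-generic}.
\end{proof}

Given two measures carried by a tower, closing up long words produces periodic orbits of
the tower that pass arbitrarily near both supports. By Lemma \ref{l-homoclinic}(1), the
two measures are related. From now on we keep only the towers whose measures project
into $\sC$.

\subsection{Joining the towers}

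If $\cL(H_0)=\{\aaa\}$, then $H_0$ is the only tower left, by Lemma
\ref{l-homoclinic}(2) and Proposition \ref{p-towers}(3). In that case, put $H_*=H_0$ and
go to Section \ref{ss-graph}. Otherwise, fix a loop $\bbb\neq\aaa$ of $H_0$. The idea is
to reserve some loops of one tower, and to code them by excursions into the other
towers.

\begin{proposition}\label{p-join}
After splitting $H_0$ into three towers, the towers can be listed as
$H_*,H_1,H_2,\ldots$ in such a way that Proposition {\rm\ref{p-towers}(1)--(2)} still
holds for the class $\sC$, and each $i\geq1$ has:
\begin{enumerate}[{\rm (1)}]
\item orbit segments $e_i,e_i'$ of length at least $99$, with lengths tending to
infinity with $i$;
\item an injective map $j_i$ from the finite words in $\cL(H_i)$, including the empty
word, to $\cL(H_*)$, such that $j_i(\uuu)$ is $O(\eta)$--close to the concatenation
$e_i\,\uuu\,e_i'$.
\end{enumerate}
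The images of the maps $j_i$ are pairwise disjoint.
\end{proposition}

\begin{proof}
By Propositions \ref{p-exp}(2) and \ref{p-towers}(3), each $l$ has an $n(l)\geq2$ with
the following property:
\begin{equation}\label{e-run}
\parbox{.85\textwidth}{if a periodic orbit has a segment close to $\aaa^{n(l)}$, then it
belongs to $H_0$ and reads $\aaa^l$ on both sides of the central junction, inside this
segment.}
\end{equation}
Fix $l=n(1)$ and $m=3n(l+1)+3$. Split $H_0$ into the towers with the following loops:
\begin{enumerate}[$\circ$]
\item $H_1$: the single loop $\aaa$;
\item $H_2$: the words $\aaa^s\mathsf c$, where $0\leq s<m$ and $\mathsf c\neq\aaa$ is a
loop of $H_0$;
\item $H_*$: the words $\aaa^s\www$, where $s\geq m$, the word $\www$ does not contain
$\aaa^m$, and its first and last letters differ from $\aaa$.
\end{enumerate}
Each measure on $\cL(H_0)^\Z$ is carried by one of these three systems, and the tail of
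a sequence determines which one it belongs to. So Proposition \ref{p-towers}(1)--(2)
persists. Put
$$
j_1(\uuu)=\aaa^m\,\uuu\,\bbb,\qquad j_2(\uuu)=\aaa^m\bbb^2\aaa\bbb\,\uuu\,\bbb ,
$$
and let $e_i,e_i'$ be segments spelling the prefix and the suffix.

Now let $H_i$, $i\geq3$, be one of the remaining towers. Fix $\ell\in\cL(H_i)$, and let
$o'=\ell^\infty$. By Lemma \ref{l-homoclinic}(2), some periodic orbit passes very near
both $o$ and $o'$. It belongs to $H_0$ and reads $\aaa^l$ somewhere. It also follows the
orbit of $o'$ along a stretch that we can make as long as we wish. This stretch contains
no $\aaa^l$, since otherwise $o'$ would belong to $H_0$ by \eqref{e-run}. The nearest
occurrences of $\aaa^l$ on either side of its center delimit a word $\aaa^l\www\aaa^l$,
in which $\aaa^l$ occurs only at the two ends.

Let $y\in H_0$ be the periodic point with word
$$
\aaa^m\,\bbb^i\,\aaa^l\www\aaa^l\,\bbb^i .
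$$
If the stretch is long enough, then by Proposition \ref{p-exp}(2) the orbit of $y$
passes, while reading $\www$, through a point $y'$ with $d(y',o')<\delta(o')/10$. For
the same reason, there is $n_1\geq1$ such that, for every word $\uuu$ in $\cL(H_i)$, the
periodic point $p_\uuu\in H_i$ with word $\ell^{n_1}\uuu\ell^{n_1}$ satisfies
$d(p_\uuu,o')<\delta(o')/10$.

Consider the periodic chain made of three pieces: the orbit from $y$ to $y'$, the orbit
of $p_\uuu$ along its word, and the orbit from $y'$ back to $y$. Its shadow is periodic.
It follows the part $\aaa^l\bbb^i\aaa^m\bbb^i\aaa^l$ of the orbit of $y$. By
\eqref{e-run}, it belongs to $H_0$ and visits $H_0$ in the middle of both blocks
$\aaa^l$. Between these visits it is an $R_0$--segment close to that of $y$, so it reads
the same loops. Hence, in one turn, the shadow reads a word of the form
$$
j_i(\uuu):=\aaa^m\,\bbb^i\,\aaa\cdots\aaa\,\bbb^i .
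$$

The part $\aaa\cdots\aaa$ contains no $\aaa^m$. Otherwise one of the three pieces would
have a subsegment close to $\aaa^{n(l+1)}$, lying either on the orbit of $p_\uuu$ or
inside $\aaa^l\www\aaa^l$. By \eqref{e-run}, either $p_\uuu$ would belong to $H_0$, or
$\aaa^l\www\aaa^l$ would contain $\aaa^{l+1}$. Both are false. Thus
$j_i(\uuu)\in\cL(H_*)$.

Take a segment representing $j_i(\emptyset)$, and cut it at the time matched with the
junction between the two copies of $\ell^{n_1}$. Let $e_i,e_i'$ be the two parts. Both
follow $\bbb^i$, so they have length at least $99i$. Moreover, $j_i(\uuu)$ is
$O(\eta)$--close to $e_i\,\uuu\,e_i'$.

Suppose that $j_i(\uuu)=j_i(\uuu')$. Then the two chains are $O(\eta)$--close, and they
have the same first piece and the same last piece. By (F2) and continuity, a matching of
an orbit segment with itself that fixes one end moves times by only $O(\eta)$. So the
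two middle pieces are close, hence equivalent, and $\uuu=\uuu'$. Finally, for all
$i\geq1$, the first run of $\bbb$'s in $j_i(\uuu)$ has length exactly $i$, so the images
are disjoint.
\end{proof}

\subsection{The Markov flow}\label{ss-graph}

Let $\Gamma$ be the multigraph with vertices $*,1,2,\ldots$ and the following edges:
\begin{enumerate}[$\circ$]
\item the loops $\cL(H_i)$ at each vertex $i\geq1$;
\item an edge $e_i$ from $*$ to $i$, and an edge $e_i'$ from $i$ to $*$;
\item at $*$, the loops of $H_*$ that lie in the image of no $j_i$.
\end{enumerate}
It is strongly connected. Each edge $e$ is represented by an orbit segment $\gamma_e$ of
length $T_e\geq99$. At each vertex, only finitely many edges have length below a given
bound. First return paths to $*$ correspond bijectively to $\cL(H_*)$, by
$e_i\,\uuu\,e_i'\mapsto j_i(\uuu)$.

\begin{lemma}\label{l-Gamma}
Each bi-infinite path of $\Gamma$ is $O(\eta)$--close to a unique orbit, and all orbits
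of all towers arise in this way. Two paths with the same orbit coincide, and they
traverse their edges at matched times.
\end{lemma}

\begin{proof}
Paths that visit $*$ infinitely often in both directions correspond bijectively to the
orbits of $H_*$. Paths that stay at $i$ correspond to the orbits of $H_i$. Every path is
a limit of paths of the first kind, so it is $O(\eta)$--close to an orbit, unique by
expansivity.

In the future, a path either visits $*$ infinitely often or eventually stays at some
$i$. Accordingly, it is eventually $O(\eta)$--close to an orbit of $H_*$ or of $H_i$.
The same holds in the past. By Proposition \ref{p-towers}(2), two paths with the same
orbit agree, at matched times, outside finite middle portions. These portions are
$O(\eta)$--close to each other. Extend both of them by the same two half-paths, each
visiting $*$ infinitely often. By expansivity, the new paths give the same orbit of
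$H_*$, with matched visits. Hence they are equal, and so are the middle portions.
\end{proof}

We now make the roof bounded and the graph locally finite. Let
$n_e=\lfloor T_e/2\rfloor-1$, and subdivide $e$ at the times
$$
0,\ 1,\ \ldots,\ n_e,\quad T_e/2,\quad T_e-n_e,\ \ldots,\ T_e-1,\ T_e .
$$
Each new edge has a duration in $[1,2]$. Label the new vertex at time $t$ by an element
of $V$ that approximates $\gamma_e(t)$. Label the vertex of $\Gamma$ corresponding to a
tower $H\subset Z_v$ by $v$. Call the resulting graph $\sG'$.

Next, for edges $e,\tilde e$ with the same source and $t\leq\min\{n_e,n_{\tilde e}\}$,
identify their vertices at time $t$ if their labels at times $0,\ldots,t$ agree. Do the
same backward from the target, and merge parallel edges. Midpoints are never identified.
Call the resulting graph $\sG$, and its shift $\Sigma$.

Each vertex of $\Gamma$ is now the root of an outgoing tree and of an incoming tree, and
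the midpoint of $e$ links a vertex of depth $n_e$ in an outgoing tree to one in an
incoming tree. The labels at a given depth of a tree lie in a compact set, so there are
finitely many of them. Only finitely many midpoints are attached at that depth. Hence
$\Sigma$ is locally compact, and it is clearly irreducible. Since trees have no cycles,
a path is in $\Sigma^\#$ exactly when it visits roots infinitely often in both
directions. So $\Sigma^\#$ consists of the bi-infinite paths of $\Gamma$, subdivided and
with a marked position.

A path $\un v\in\Sigma$ defines a curve: flow each label for the duration of the next
edge. For $\un v\in\Sigma^\#$, this curve is $O(\eta)$--close to the concatenation of
the segments $\gamma_e$, and hence to a unique orbit. The same holds for every $\un v$,
because $\Sigma^\#$ is dense. Let $\wh\pi(\un v)$ be the point where this orbit crosses
the transversal of the label of $v_0$. Let $r(\un v)\in[\frac12,3]$ be the time from
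$\wh\pi(\un v)$ to $\wh\pi(\sigma\un v)$. Define
$$
\wh\pi_r(\un v,t)=\psi^t\wh\pi(\un v),\qquad\pi_r=x\circ\wh\pi_r .
$$
These maps are continuous by Proposition \ref{p-exp}(2), and property (1) of the Main
Theorem is immediate.

\medskip\noindent{\em Property} (2).
By Lemma \ref{l-Gamma}, $\wh\pi_r$ is injective on $\Sigma_r^\#$. It maps this set into
$Y^\#$, where $x$ is injective by Lemma \ref{l-basic}(3).

\medskip\noindent{\em Property} (3).
For a measure of $\sigma_r$, almost every path visits $*$ infinitely often in both
directions, or almost every path stays at one vertex $i$. So its image under $\wh\pi_r$
is carried by one of our towers, and it projects into $\sC_\chi$ by Lemma
\ref{l-measures}. Conversely, a measure of $\sC_\chi$ lifts to $Y$, where it is carried
by one of our towers, and hence by $\wh\pi_r(\Sigma_r^\#)$. The injective Borel map
$\pi_r|_{\Sigma_r^\#}$ has a Borel inverse, which provides the unique lift.

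\medskip\noindent{\em Property} (4).
Let $\un v,\un w$ agree for $|i|\leq n$. Their orbits are $O(\eta)$--close during a time
at least $\lfloor n/2\rfloor$ in each direction. Apply Proposition \ref{p-exp}(1) at
$p=\wh\pi(\un v)$. Sliding along the flow to the transversal of the label of $v_0$
changes distances in $N$ by a bounded factor. By \eqref{e-omega}, we obtain
$$
|\pi(\un v)-\pi(\un w)|\leq C|X(\pi(\un v))|\,e^{-a_n-\chi n/2}.
$$
If $n\geq1$, then the flight times to the next transversal differ by at most
$C|\pi(\un v)-\pi(\un w)|/|X(\pi(\un v))|$. So (4) holds with $r_0=\frac12$. Undoing the
rescaling of time preserves the product $\chi r_0$. The Main Theorem is proved.\qed

\begin{remark}\label{r-everywhere}
We may use $\sG'$ instead of $\sG$. Local compactness is then lost, but every path is
regular. So $\pi_r$ becomes injective on all of $\Sigma_r$, and the other conclusions
are unchanged.
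\end{remark}

\begin{remark}\label{r-all}
There are countably many classes, since each contains a hyperbolic periodic orbit, and
the constants in (4) do not depend on the class. Moreover, the sets
$\pi_r(\Sigma_r^\#)$ of distinct classes are disjoint. Indeed, a common point would have
a single lift to $Y^\#$. This lift would be a limit of periodic points of both classes,
contradicting Lemma \ref{l-homoclinic}(1). So the disjoint union over all classes codes
every $\chi$--hyperbolic measure, injectively on its regular set.
\end{remark}

\section{Applications}

\begin{proof}[Proof of Theorem \ref{t-diffeo}]
Let $f_0$ be a $C^\infty$ diffeomorphism that is $C^1$--near $f$. Join the identity to
$f_0^{-1}f$ by the isotopy $x\mapsto\exp_x(\varrho(s)\exp_x^{-1}(f_0^{-1}f(x)))$, where
$\varrho$ is smooth, equal to $0$ near $s=0$ and to $1$ near $s=1$. This isotopy defines
a $C^{1+\beta}$ vector field on the mapping torus of $f_0$. Its first return map to the
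fiber $M$ is $f$, and its return time is constant. After the normalization of Section
\ref{s-model}, we may assume that this time is some $T\geq100$. Code the flow as in
Remarks \ref{r-everywhere} and \ref{r-all}.

Each label has a height in $\R/T\Z$, which is within $O(\eta)$ of the height of the
corresponding point of a coded orbit. Along an edge, the height of the label advances by
an amount in $(0,3)$. Mark the edge if the half-open arc so described contains $0$. The
marked edges of a path then correspond bijectively to the crossings of $M$ by its orbit.

Take as symbols the finite paths that go from one marked edge to the next, both
included. Allow a transition when the last edge of one symbol is the first edge of the
other. Let $\pi$ be the crossing of $M$ that corresponds to the first edge of the symbol
at position $0$. Then $\pi\circ\sigma=f\circ\pi$. Injectivity, irreducibility on each
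class, the correspondence of measures and the bound on variations are inherited from the
flow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-sharp}]
Take a $C^\infty$ horseshoe diffeomorphism of the sphere that acts on two strips
$I_j\times[0,1]$, $j=0,1$, by $(s,t)\mapsto(f_j(s),g_j(t))$. Here the $g_j$ are affine
contractions of $[0,1]$ with disjoint images. The $f_j:I_j\to[0,1]$ are diffeomorphisms
with $|f_j'|>1$, except that $f_0(0)=0$ and $f_0'(0)=1$.

Let $\mathcal O_n$ be the closed orbit of the suspension flow with itinerary
$(0^n1)^\infty$. It is hyperbolic, and its stable and unstable manifolds contain full
vertical and horizontal segments of the square. So all the $\mathcal O_n$ lie in one
class. Their positive exponents $\lambda_n$ tend to $0$, because their measures converge
to that of the neutral orbit.

Suppose that a coding as in the statement exists, and let the periodic path $\un v$ code
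$\mathcal O_n$. By irreducibility, some $\un w\in\Sigma^\#$ outside the orbit of $\un v$
has the same past as $\un v$. By injectivity, $y=\pi(\un w)\notin\mathcal O_n$. Since
$\pi$ is H\"older and $r$ is bounded, ${\rm dist}(\vf^{-t}y,\mathcal O_n)=O(e^{-\ve t})$
with $\ve>0$ independent of $n$. But the unstable direction is one-dimensional, so every
point of $W^u(\mathcal O_n)\setminus\mathcal O_n$ approaches $\mathcal O_n$ in the past
at the exact rate $\lambda_n$. Thus $\lambda_n\geq\ve$ for all $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-rank1}]
It is shown in \cite[\S4]{LP} that the measures carried by ${\rm Reg}$ are hyperbolic
and pairwise homoclinically related. Outside ${\rm Reg}$, a parallel perpendicular
Jacobi field yields a second zero exponent. Hence the measures carried by ${\rm Reg}$
form exactly one homoclinic class. Apply the Main Theorem to it, with $\chi=0$ and
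$a_n=\sqrt n$. By (2) and (3), each closed orbit in ${\rm Reg}$ has a unique lift to
$\Sigma_r^\#$, of the same least period, and all closed orbits of $\sigma_r$ arise in
this way. By (4), if $u$ has H\"older exponent $\alpha$, then the $n$--th variation of
the induced potential is $O(e^{-\alpha\sqrt n})$, which is summable.
\end{proof}

\end{document}
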